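\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\Nat}{\mathbb N}
\newcommand{\Reals}{\mathbb R}
\newcommand{\Ury}{\mathbb U}
\newcommand{\diam}{\operatorname{diam}}

\title{Globalization of Partial Isometries\\ Preserving Dimension and Weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every infinite metric space is a closed subspace of a metrically
ultrahomogeneous space of the same dimension, weight and cardinality. This
answers a question of Megrelishvili and Schr\"oder. If the cardinality is left
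free, then the extension can be made homogeneous with respect to all compact
subsets, and it can be made completely metrizable; in the latter case the
embedding is closed whenever the original space is completely metrizable. As an
application, we obtain for each $n$ an $n$-dimensional Urysohn space: a metric
on the N\"obeling space $\nu^n$ which is isometrically universal for separable
metric spaces of dimension at most $n$, and for which all isometries between
compact subsets extend to global isometries. Examples show that one cannot
require a complete metric, or a continuous extension of the action of the
isometry group.
\end{abstract}

\noindent\emph{Key words:} ultrahomogeneous space, partial isometry,
rewriting, Urysohn space, N\"obeling space

\noindent\emph{2020 MSC:} 54E35, 54F45, 54D35, 54E50, 68Q42

\section*{Introduction}

A metric space is \emph{ultrahomogeneous} if each isometry between two of its
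finite subsets is the restriction of an isometry of the space onto itself. We
call it \emph{compactly homogeneous} if the same holds for compact subsets. The
basic example is Urysohn's space $\Ury$~\cite{Urysohn}, which contains every
separable metric space and is compactly
homogeneous~\cite{Huhunaishvili,Bogatyi}. It is, however, homeomorphic to
Hilbert space~\cite{UspenskijHilbert}, and so it is far larger than many of the
spaces it contains. One is led to ask which invariants of a metric space $X$
can be retained by an ultrahomogeneous extension of $X$.

Two answers are known. Uspenskij~\cite[Theorem~4.1]{Uspenskij} constructed an
ultrahomogeneous extension with the same weight as $X$, to which moreover the
isometry group of $X$ extends continuously. His construction does not preserve
the dimension. Megrelishvili and Schr\"oder~\cite[Section~5]{MS} used
globalizations of confluent partial actions to embed $X$ as a closed subspace
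in an ultrahomogeneous space of the same dimension and cardinality. Their
construction does not preserve the weight, and they asked whether the weight
can be preserved as well. We are not aware of an earlier answer, even for
separable spaces.

Here we show that it can (Corollary~\ref{cor:question}), and we prove
considerably more: \emph{every infinite metric space has a compactly
homogeneous, completely metrizable extension of the same dimension and weight}
(Theorem~\ref{thm:main}). The natural further strengthenings are false. One
cannot ask for the metric of the extension to be complete, nor for the
continuity in Uspenskij's theorem, nor for homogeneity with respect to closed
sets (Examples~\ref{ex:complete}--\ref{ex:closed}).

Applied to a suitable universal space, the theorem yields finite-dimensional
counterparts of $\Ury$. For every $n$ there is an $n$-dimensional dense
$G_\delta$-set $\Ury_n\subset\Ury$ which is compactly homogeneous and contains
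an isometric copy of each separable metric space of dimension at most $n$
(Theorem~\ref{thm:urysohn}). It is homeomorphic to the N\"obeling space
$\nu^n$ (Theorem~\ref{thm:nobeling}). Non-complete ultrahomogeneous universal
spaces go back to Kat\v etov~\cite{Katetov}, and isometrically universal spaces
of a given dimension, without homogeneity, have been studied by
Iliadis~\cite{IliadisBook,Iliadis}.

Our starting point combines two existing ideas. From~\cite{MS} we take the
description of the extension by words and rewriting rules. From~\cite{Uspenskij}
we take the use of a metric of Graev type~\cite{Graev}, in which partial
isometries with nearby graphs have nearby extensions; this keeps the weight
small. To control the dimension, we index the partial isometries by the
branches of a forest, which form an ultrametric space. The branches realize all
isometries between compact subsets of the \emph{completion} of the resulting
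space, and yet they act freely in a quantitative sense
(Theorem~\ref{thm:separation}). This allows us to cut out an invariant
$G_\delta$-set of the correct dimension.

\section{Metric Alphabets}\label{sec:alphabets}

We write $d$ for the metric of any space under consideration, $B(A,r)$ for the
open $r$-neighbourhood of a point or set $A$, and $H$ for the Hausdorff
distance. Products carry the sum metric unless stated otherwise,
$d(x,\emptyset)=\infty$, and $\Nat=\{1,2,\dots\}$. Dimension means covering
dimension. We use the following facts about metrizable
spaces~\cite{Engelking}. Dimension is monotone under passing to subspaces and
satisfies the countable closed sum theorem. A space has dimension at most $n$
iff it is a union of $n+1$ subspaces of dimension at most $0$. A metric space
has dimension at most $0$ iff, for each $\tau>0$, it has a partition into open
sets of diameter at most $\tau$.

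We begin with a globalization in which the generators themselves carry a
metric.

\begin{defn}\label{def:alphabet}
A \emph{metric alphabet} over a metric space $X$ is a set $S$ of \emph{letters}
with a fixed-point-free involution $s\mapsto s^{-1}$ and a metric
$\rho\colon S\times S\to[0,\infty]$ invariant under the involution. Each letter
$s$ is assigned an isometry $x\mapsto sx$ between two, possibly empty, subsets
of $X$, and $s^{-1}$ is assigned its inverse. We require that
\begin{enumerate}
\item $|d(sx,ty)-d(x,y)|\le\rho(s,t)$ whenever $sx$ and $ty$ are defined, and
\item each letter is at finite distance from a letter with non-empty domain.
\end{enumerate}
\end{defn}

A \emph{word} of \emph{length} $n\ge0$ over $X$ is a tuple
$w=(s_n,\dots,s_1,x)\in S^n\times X$; we say that it \emph{ends} in $x$. For
$w'=(t_n,\dots,t_1,y)$ we put
\[
\delta(w,w')=d(x,y)+\sum_{i=1}^n\rho(s_i,t_i),
\]
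and words of different lengths have $\delta$-distance $\infty$. A
\emph{descent} either deletes two adjacent, mutually inverse letters, or
replaces the last two entries $s_1,x$ by $s_1x$, if this is defined. An
\emph{ascent} is the reverse of a descent. Both have \emph{cost} $0$. A
\emph{shift} leads from a word $w$ to any word $w'$ with $\delta(w,w')<\infty$,
at cost $\delta(w,w')$. A \emph{path} is a finite sequence of such steps, and
its cost is the sum of their costs. A path is a \emph{valley} if no ascent
precedes a descent.

The following lemma is a metric form of the critical pair argument associated
with Newman's Lemma~\cite{Newman}. (A general theory of rewriting with
distances can be found in~\cite{GD}.)

\begin{lem}\label{lem:valley}
For every path there is a valley with the same end points and no greater cost.
\end{lem}

\begin{proof}
A path which is not a valley contains a \emph{peak}: an ascent from $u$ to $w$,
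then some shifts, then a descent from $w'$ to $u'$. The shifts cost at least
$\delta(w,w')$. Write $w=(s_n,\dots,s_1,x)$ and $w'=(t_n,\dots,t_1,y)$, and call
$n$ the \emph{height} of the peak. We shall join $u$ to $u'$ by a path of cost at
most $\delta(w,w')$ all of whose words have length less than $n$. Such a
replacement removes one peak of height $n$ and creates only lower peaks, so the
process terminates if we always treat a highest peak.

Number the entries of $w$ and $w'$ by $n,\dots,1,0$. Let $I$ and $J$ be the
pairs of adjacent positions affected by the descents from $w$ to $u$ and from
$w'$ to $u'$, respectively. Up to reversing the path, there are four cases.

\emph{$I=J$.} Here $\delta(u,u')\le\delta(w,w')$, so one shift suffices. For
$I=\{1,0\}$ this uses Definition~\ref{def:alphabet}~(i).

\emph{$I\cap J=\emptyset$.} Let $v$ agree with $w'$ on $J$ and with $w$
elsewhere. Both descents apply to $v$; denote the results by $v_I$ and $v_J$,
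and the result of applying both by $v_{IJ}$. Shift from $u$ to $v_I$, descend to
$v_{IJ}$, ascend to $v_J$, and shift to $u'$. The cost is
$\delta(w,v)+\delta(v,w')=\delta(w,w')$.

\emph{$I=\{i+2,i+1\}$ and $J=\{i+1,i\}$, where $i\ge1$.} Then
$s_{i+2}=s_{i+1}^{-1}$ and $t_i=t_{i+1}^{-1}$, so that
$\rho(t_i,s_{i+2})=\rho(s_{i+1},t_{i+1})$. The surviving letters $s_i$ and
$t_{i+2}$ occupy the same position in $u$ and $u'$, and
\[
\rho(s_i,t_{i+2})\le\rho(s_i,t_i)+\rho(s_{i+1},t_{i+1})+\rho(s_{i+2},t_{i+2}).
\]
Again $\delta(u,u')\le\delta(w,w')$.

\emph{$I=\{2,1\}$ and $J=\{1,0\}$.} Shift from $u=(s_n,\dots,s_3,x)$ to
$(t_n,\dots,t_3,y)$, ascend to $(t_n,\dots,t_3,t_1^{-1},t_1y)$, and shift to
$u'=(t_n,\dots,t_2,t_1y)$. Since $s_2=s_1^{-1}$, the last shift costs
$\rho(t_1^{-1},t_2)\le\rho(s_1,t_1)+\rho(s_2,t_2)$, as required.
\end{proof}

By Definition~\ref{def:alphabet}~(ii), every word is joined by a path to a word
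of length $0$. Hence the infimum of the costs of paths is a finite pseudometric
on the set of words. We denote the associated metric space by $X^S$.

\begin{prop}\label{prop:global}
The natural map $X\to X^S$ is an isometric embedding. Each letter $s$ extends
to an isometry of $X^S$ onto itself, with inverse $s^{-1}$, and
$d(sy,ty)\le\rho(s,t)$ for all $y\in X^S$. If $|S|$ and the weight of $X$ are at
most an infinite cardinal $\kappa$, then so is the weight of $X^S$.
\end{prop}

\begin{proof}
A valley between words of length $0$ consists of shifts only, so the first
claim follows from Lemma~\ref{lem:valley}. Prefixing a letter $s$ turns paths
into paths of the same cost. It thus induces a non-expansive map of $X^S$, which
extends $x\mapsto sx$ and has the non-expansive inverse induced by $s^{-1}$. One
shift shows that $d(sy,ty)\le\rho(s,t)$. Finally, the words ending in a given
dense subset of $X$ represent a dense subset of $X^S$.
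\end{proof}

\section{Forests of Partial Isometries}\label{sec:forests}

\emph{Until the end of the proof of Theorem~\ref{thm:main}, $X$ is a fixed
infinite metric space, and $\kappa$ is its weight.}

We construct metric spaces $X=M_0\subset M_1\subset\cdots$ of weight $\kappa$,
dense subsets $D_k\subset M_k$ of cardinality $\kappa$ with $D_k\subset D_{k+1}$,
and sets $\emptyset=S_0\subset S_1\subset\cdots$ of cardinality at most
$\kappa$. For $k\ge1$, the set $S_k$ will be a metric alphabet over $M_{k-1}$,
and $M_k=M_{k-1}^{S_k}$.

The letters are the vertices of a forest whose edges have prescribed lengths.
The metric $\rho$ is the path metric, with value $\infty$ between different
trees. There are two kinds of vertices, \emph{nodes} and \emph{leaves}, and each
node has a \emph{depth} $m\in\Nat$. Every vertex $s$ carries a finite non-empty
relation $R_s$. We call a finite non-empty relation $R$ \emph{$m$-admissible} if
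\[
|d(a,a')-d(b,b')|\le2^{1-m}\qquad\text{for all }(a,b),(a',b')\in R.
\]
The forest $S_k$ arises from $S_{k-1}$ by adding the following vertices, which
we call \emph{new}, as opposed to the \emph{old} vertices in $S_{k-1}$.
\begin{enumerate}
\item For each $1$-admissible $R\subset D_{k-1}^2$, we add two nodes $(R,+)$ and
$(R,-)$ of depth $1$ carrying $R$. They are the \emph{roots} of new trees.
\item For each old node $s$, of depth $m$, and each $(m+1)$-admissible
$R\subset D_{k-1}^2$ with $H(R,R_s)\le2^{1-m}$, we add a node $(s,R)$ of depth
$m+1$ carrying $R$. It is a \emph{child} of $s$, joined to $s$ by an edge of
length $2^{2-m}$.
\item For each new node $s$, of depth $m$, and each $(a,b)\in R_s$, we add a
leaf $(s,a,b)$ carrying $R_s$. It is joined to $s$ by an edge of length $2^{-m}$.
\end{enumerate}
Vertices added at different steps are regarded as distinct. The involution is
given by $(R,\pm)^{-1}=(R^{-1},\mp)$, $(s,R)^{-1}=(s^{-1},R^{-1})$ and
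$(s,a,b)^{-1}=(s^{-1},b,a)$, where $R^{-1}$ is the converse relation.

An old letter acts on all of $M_{k-1}$, by Proposition~\ref{prop:global} at the
previous step. A new node has empty domain. A new leaf $(s,a,b)$ has domain
$\{a\}$ and maps $a$ to $b$. Thus, once $M_k$ has been formed, comparison of a
node $s\in S_k$ of depth $m$ with its leaves gives
\begin{equation}\label{eq:approx}
d(sa,b)\le2^{-m}\qquad\text{for all }(a,b)\in R_s.
\end{equation}

\begin{lem}
$S_k$ is a metric alphabet over $M_{k-1}$.
\end{lem}

\begin{proof}
Only Definition~\ref{def:alphabet}~(i) needs proof. Let $t$ and $t'$ lie in the
same tree, and let $ta$ and $t'a'$ be defined. If $t$ and $t'$ are leaves of the
same new node, then the claim follows from admissibility. Otherwise the tree
contains old vertices. Put $\bar t=t$ if $t$ is old. If $t$ is a new leaf, let
$\bar t$ be the parent of the node to which $t$ is attached. Define $\bar t'$
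in the same way. Then
\[
\rho(t,t')=\rho(t,\bar t)+\rho(\bar t,\bar t')+\rho(\bar t',t').
\]
We have $d(\bar ta,ta)\le\rho(t,\bar t)$. Indeed, let $t$ be new, and let
$\bar t$ have depth $m$. The pair $(a,ta)$ is within $2^{1-m}$ of a pair in
$R_{\bar t}$, so \eqref{eq:approx} at the earlier steps yields
$d(\bar ta,ta)\le2^{1-m}+2^{-m}\le2^{2-m}$. The same holds for $t'$. Since
$\bar t$ is an isometry of $M_{k-1}$,
\[
|d(ta,t'a')-d(a,a')|\le d(ta,\bar ta)+d(\bar ta',\bar t'a')+d(\bar t'a',t'a')
\le\rho(t,t').\qedhere
\]
\end{proof}

Let $M$ be the completion of $\bigcup_kM_k$; it has weight $\kappa$. Each letter
in $S=\bigcup_kS_k$ acts as an isometry of $M$ onto itself.

A \emph{branch} is a sequence $p=(s_1,s_2,\dots)$ of nodes in which $s_1$ is a
root and $s_{m+1}$ is a child of $s_m$. We denote the set of branches by $P$, and
put $p^{-1}=(s_1^{-1},s_2^{-1},\dots)$. Branches are Cauchy sequences in $S$, so
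$\rho$ extends to $S\cup P$. Two branches with exactly $m\ge1$ common nodes are
at distance $2^{4-m}$, and branches with different roots are at distance
$\infty$. Hence \emph{$\rho$ is an ultrametric on $P$}.

Along a branch $p$, the isometries $s_m$ and $s_m^{-1}$ converge uniformly to
mutually inverse isometries of $M$, which we denote by $p$ and $p^{-1}$. The
inequality $H(R_s,R_t)\le\rho(s,t)$ holds for adjacent vertices, and hence for
all $s,t\in S$. Since $M$ is complete, the sets $R_{s_m}$ converge to a
non-empty compact set $R_p\subset M^2$. For $s\in S\cup P$, let $A_s$ be the
projection of $R_s$ to the first coordinate. Then, for all $s,t\in S\cup P$ and
$y\in M$,
\begin{equation}\label{eq:lipschitz}
d(sy,ty)\le\rho(s,t)\qquad\text{and}\qquad H(A_s,A_t)\le\rho(s,t).
\end{equation}
By \eqref{eq:approx}, $R_p$ is the graph of $p|_{A_p}$. In particular,
$A_{p^{-1}}=pA_p$.

\begin{prop}\label{prop:realize}
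Every isometry between non-empty compact subsets of $M$ equals $p|_{A_p}$ for
some $p\in P$.
\end{prop}

\begin{proof}
Let $\Gamma\subset M^2$ be its graph. As $\Gamma$ is compact, there are
$k_1<k_2<\cdots$ and finite sets $R_m\subset D_{k_m-1}^2$ with
$H(R_m,\Gamma)\le2^{-m}$. Then $R_m$ is $m$-admissible and
$H(R_m,R_{m+1})\le2^{1-m}$. So there is a branch $p$ whose $m$-th node is added
at step $k_m$ and carries $R_m$. We have $R_p=\Gamma$.
\end{proof}

We next describe the sense in which these isometries are independent. Consider
words $w=(s_n,\dots,s_1,x)$ with letters in $S\cup P$ and with $x\in X$. The
\emph{value} of $w$ is the point $[w]=s_n\cdots s_1x\in M$.

\begin{defn}
The \emph{gap} $\gamma(w)$ is the least of the numbers
\[
1,\qquad\rho(s_{i+1}^{-1},s_i)\quad(1\le i<n),\qquad
d(s_{i-1}\cdots s_1x,\,A_{s_i})\quad(1\le i\le n).
\]
\end{defn}

Deleting letters on the left of a word does not decrease its gap. Moreover,
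\eqref{eq:lipschitz} implies
\begin{equation}\label{eq:gap}
d([v],[w])\le\delta(v,w)\qquad\text{and}\qquad
|\gamma(v)-\gamma(w)|\le\delta(v,w).
\end{equation}

\begin{thm}\label{thm:separation}
Let $v$ and $w$ be words over $X$ with letters in $S\cup P$. If
$d([v],[w])<\min\{\gamma(v),\gamma(w)\}$, then $v$ and $w$ have the same length,
and $d([v],[w])=\delta(v,w)$.
\end{thm}

\begin{proof}
All quantities involved depend continuously on the letters, so we may assume
that the letters lie in some $S_k$. We use induction on $k$; the case $k=0$ is
trivial. For $k\ge1$, we regard $v$ and $w$ as words over $M_{k-1}$, and we
consider paths for the alphabet $S_k$ over $M_{k-1}$. If $\mathbf u$ is a string
of letters and $v'$ is a word, then $\mathbf uv'$ denotes their concatenation.

\emph{Claim. Suppose that a path without ascents, of cost $c_1<\gamma(v)$, leads
from $v$ to $(\mathbf u,z)$, where $z\in M_{k-1}$. Then there is a word $v'$ over
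$X$ with letters in $S_{k-1}$ such that}
\begin{equation}\label{eq:claim}
\delta(v,\mathbf uv')+d([v'],z)\le c_1.
\end{equation}

We argue by induction along the path. For the empty path, $v'$ is the last
entry of $v$. At a shift we keep $v'$; the left side of \eqref{eq:claim} then
grows by at most the cost of the shift. Now suppose that \eqref{eq:claim} holds
and that the next step is a descent from $(\mathbf u,z)$. By \eqref{eq:gap},
\[
\gamma(\mathbf uv')\ge\gamma(v)-\delta(v,\mathbf uv')>d([v'],z).
\]
In particular $\gamma(\mathbf uv')>0$, so $\mathbf u$ has no adjacent, mutually
inverse letters. The descent therefore applies the last letter $t$ of
$\mathbf u$ to $z$. We have $d([v'],A_t)>d([v'],z)$, whence $z\notin A_t$. The
domain of a new letter $t$ is contained in $A_t$, so $t$ is old. We move $t$ from
$\mathbf u$ to $v'$ and replace $z$ by $tz$. This does not change the left side
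of \eqref{eq:claim}, and the claim is proved.

Now let $d([v],[w])<c<\min\{\gamma(v),\gamma(w)\}$. By Lemma~\ref{lem:valley},
there are paths without ascents from $v$ and from $w$ to a common word
$(\mathbf u,z)$, of total cost less than $c$. Applying the claim to both, we
obtain words $v'$ and $w'$ over $X$ with letters in $S_{k-1}$ such that
\[
\delta(v,\mathbf uv')+d([v'],[w'])+\delta(\mathbf uw',w)<c.
\]
It follows that
$\gamma(v')\ge\gamma(\mathbf uv')\ge\gamma(v)-\delta(v,\mathbf uv')>d([v'],[w'])$,
and likewise for $w'$. By induction, $d([v'],[w'])=\delta(v',w')$. Hence
$\delta(v,w)<c$. Letting $c$ decrease to $d([v],[w])$ and using \eqref{eq:gap}
completes the proof.
\end{proof}

Words of length $0$ have gap $1$, and so we obtain:

\begin{cor}\label{cor:away}
If $w$ has positive length, then $d([w],X)\ge\gamma(w)$.
\end{cor}

\section{Invariant Subspaces}\label{sec:invariant}

\emph{From now on, all words are words over $X$ with letters in $P$.} For
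$x\in X$ and $j\in\Nat$, let $W_j(x)$ be the set of words which end in $x$, have
length at most $j$, and have gap at least $1/j$. We put
\[
Y=\{[w]\mid\gamma(w)>0\}.
\]

\begin{prop}\label{prop:Y}
The space $Y$ is compactly homogeneous and contains $X$ as a closed subspace.
\end{prop}

\begin{proof}
The second claim follows from Corollary~\ref{cor:away}. By
Proposition~\ref{prop:realize}, it remains to show that $pY\subset Y$ whenever
$pA_p\subset Y$; this is then applied to both $p$ and $p^{-1}$. Let
$\gamma(w)>0$. If $[w]\in A_p$, then $p[w]\in Y$ by assumption. If $w=p^{-1}w'$,
then $p[w]=[w']\in Y$. In the remaining case, the word $pw$ has positive gap.
\end{proof}

We shall enlarge $Y$ to a $G_\delta$-set by means of neighbourhoods of a
special form.

\begin{defn}
A \emph{gauge} is an arbitrary function $\theta\colon X\times\Nat\to(0,1]$. For
$X'\subset X$ we put
\[
O(\theta,X')=\bigcup\{B([w],\theta(x,j))\mid x\in X',\ j\in\Nat,\ w\in W_j(x)\},
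\]
and we abbreviate $O(\theta,X)$ to $O(\theta)$.
\end{defn}

Each $O(\theta)$ is an open subset of $M$ containing $Y$. The radii depend on a
word only through $x$ and $j$, and not on the individual letters. This is the
reason for the uniformity in the next lemma.

\begin{lem}\label{lem:derived}
For each gauge $\theta$ and each $\eta>0$ there is a gauge $\theta^\eta$ with
the following property: if $p\in P$ and $B(pA_p,2\eta)\subset O(\theta)$, then
$p\,O(\theta^\eta)\subset O(\theta)$.
\end{lem}

\begin{proof}
Given $x$ and $j$, choose an integer $j'>j$ with
$1/j'\le\min\{\eta,\theta(x,j)/2\}$, and put
\[
\theta^\eta(x,j)=\min\{\eta,\ \theta(x,j)/2,\ \theta(x,j')\}.
\]
Let $w\in W_j(x)$ and $d(z,[w])<\theta^\eta(x,j)$. We show that
$pz\in O(\theta)$.

If $d([w],A_p)<\eta$, then $pz\in B(pA_p,2\eta)$. If $w=qw'$ for a letter $q$
with $\rho(p^{-1},q)<\theta(x,j)/2$, then $w'\in W_j(x)$, and
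\[
d(pz,[w'])\le d(z,[w])+d(q[w'],p^{-1}[w'])<\theta(x,j).
\]
If neither case applies, then $pw\in W_{j'}(x)$ and $d(pz,[pw])<\theta(x,j')$.
\end{proof}

Call a non-empty countable set $\Theta$ of gauges \emph{saturated} if it is
closed under pointwise minima of pairs and under the operations
$\theta\mapsto\theta^{1/i}$, $i\in\Nat$. Every countable set of gauges is
contained in a saturated one.

\begin{prop}\label{prop:Z}
If $\Theta$ is saturated, then $Z_\Theta=\bigcap_{\theta\in\Theta}O(\theta)$ is
a compactly homogeneous, completely metrizable space containing $Y$.
\end{prop}

\begin{proof}
The set $Z_\Theta$ is a $G_\delta$-set in the complete space $M$. As before, it
suffices to show that $pA_p\subset Z_\Theta$ implies
$pZ_\Theta\subset Z_\Theta$. Let $\theta\in\Theta$. Since $pA_p$ is a compact
subset of the open set $O(\theta)$, we have $B(pA_p,2/i)\subset O(\theta)$ for
some $i$. Thus $pZ_\Theta\subset p\,O(\theta^{1/i})\subset O(\theta)$.
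\end{proof}

\section{Preservation of Dimension and Weight}\label{sec:dimension}

It remains to find gauges which force $Z_\Theta$ to have small dimension. By
the decomposition theorem, the essential case is that of dimension $0$.

\begin{lem}\label{lem:chain}
Let $X'\subset X$ with $\dim X'\le0$, and let $\tau>0$. Then there is a gauge
$\theta$ such that $O(\theta,X')$ is covered by pairwise disjoint open sets of
diameter at most $\tau$.
\end{lem}

\begin{proof}
Put $c=\min\{1/20,\tau/17\}$. In this proof, all words end in $X'$.

\emph{Step 1: Cells.} Choose partitions $\mathcal Q_k$, $k\in\Nat$, of $X'$ into
relatively open sets of diameter at most $2^{-k}$, such that $\mathcal Q_{k+1}$
refines $\mathcal Q_k$. For $x\in Q\in\mathcal Q_k$, put
\[
\sigma_k(x)=\min\{2^{-k},\,d(x,X'\setminus Q)\}.
\]
These numbers are positive and non-increasing in $k$.

Call two words \emph{$k$-equivalent} if they have the same length, corresponding
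letters are at distance at most $2^{-k}$, and their last entries lie in the same
member of $\mathcal Q_k$. Since $\rho$ is an ultrametric on $P$, this is an
equivalence relation. It becomes finer as $k$ grows, and we call its classes
\emph{$k$-cells}. A $k$-cell $V$ consisting of words of length $n$ has
$\delta$-diameter at most $(n+1)2^{-k}$. We say that it is \emph{small} if
\[
(n+1)2^{-k}\le c\,\bigl(\inf\nolimits_{v\in V}\gamma(v)\bigr)^2.
\]
Choose $k_j$ with $(j+1)2^{-k_j}\le c/(4j^2)$. If $w\in W_j(x)$, then by
\eqref{eq:gap} all words in the $k_j$-cell of $w$ have gap at least $1/(2j)$, so
this cell is small.

For a word $w$ of positive gap which ends in $x$, let $k(w)$ be the least $k$
such that the $k$-cell of $w$ is small, and let $V(w)$ be that cell. If
$v\in V(w)$, then $k(v)=k(w)$ and $V(v)=V(w)$. We put
\[
e(w)=\inf_{v\in V(w)}\gamma(v),\qquad r(w)=\sigma_{k(w)}(x)/4.
\]
Define $\theta(x,j)=\sigma_{k_j}(x)/4$ for $x\in X'$, and $\theta(x,j)=1$
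otherwise. Since $k(w)\le k_j$ for $w\in W_j(x)$, the balls $B([w],r(w))$ cover
$O(\theta,X')$.

\emph{Step 2: Distances between cells.} From here on we consider only words of
positive gap, and we write $d(v,w)$ for $d([v],[w])$. The \emph{rank} of $w$ is
the integer $h\ge0$ with $2^{-h-1}<e(w)\le2^{-h}$. For $w$ of rank $h$,
smallness gives
\begin{equation}\label{eq:small}
r(w)\le c\,4^{-h}\qquad\text{and}\qquad\diam V(w)\le c\,4^{-h}.
\end{equation}
Suppose that $V(v)\ne V(w)$. Then $v$ is not $k(w)$-equivalent to $w$, so that
$\delta(v,w)\ge4r(w)$. By symmetry, $\delta(v,w)\ge2(r(v)+r(w))$. Hence
Theorem~\ref{thm:separation} shows that
\begin{equation}\label{eq:apart}
V(v)\ne V(w)\text{ and }d(v,w)<2(r(v)+r(w))\quad\text{imply}\quad
d(v,w)\ge\min\{e(v),e(w)\}.
\end{equation}

\emph{Step 3: Chains.} For $h\ge0$, an \emph{$h$-chain} is a finite non-empty
sequence of words of rank at most $h$ in which any two consecutive terms $v,w$
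satisfy
\[
d(v,w)<(1+2^{-h})(r(v)+r(w)).
\]
Consecutive terms $v,w$ of rank $h$ in an $h$-chain satisfy $V(v)=V(w)$.
Otherwise, \eqref{eq:small} and \eqref{eq:apart} would give
$2^{-h-1}<4c\,4^{-h}$, which is false. Thus every run of consecutive terms of
rank $h$ lies in one cell, and has diameter at most $c\,4^{-h}$.

Suppose that the chain has a term of rank less than $h$. We claim that deleting
all terms of rank $h$ leaves an $(h-1)$-chain. If a term $v$ of rank less than
$h$ is adjacent to a term of rank $h$, then \eqref{eq:small} and
\eqref{eq:apart} give $2^{-h-1}<2r(v)+2c\,4^{-h}$, and hence $r(v)>2^{-h-3}$.
So if $v$ and $v'$ are the two neighbours of a maximal run of terms of rank $h$,
then
\[
5c\,4^{-h}\le2^{-h}\,2^{-h-2}<2^{-h}(r(v)+r(v')).
\]
It follows that
\[
d(v,v')<(1+2^{-h})(r(v)+r(v'))+5c\,4^{-h}<(1+2^{1-h})(r(v)+r(v')),
\]
which proves the claim. Moreover, each deleted term is at distance at most
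$3c\,4^{-h}+2r(v)\le5c\,4^{-h'}$ from a surviving term $v$ of some rank $h'<h$.

We repeat the deletion until we reach an $h_0$-chain all of whose terms have
rank $h_0$. These terms lie in one cell, of diameter at most $c$. Each term of
the original chain is connected to this cell through terms of strictly
decreasing rank, and so it is within $5c\sum_{i\ge0}4^{-i}<7c$ of the cell.
Therefore every $h$-chain has diameter at most $15c$.

\emph{Step 4: Conclusion.} Consider the equivalence relation on words generated
by the condition that $B([v],r(v))$ meets $B([w],r(w))$. Any two equivalent
words are terms of an $h$-chain for some $h$. For each class, take the union of
the corresponding balls. These unions are open, pairwise disjoint, of diameter
at most $15c+2c\le\tau$, and they cover $O(\theta,X')$.
\end{proof}

We can now prove the main result.

\begin{thm}\label{thm:main}
For every infinite metric space $X$ there are metric spaces $Y$ and $Z$, with
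$X\subset Y\subset Z$ isometrically, such that
\begin{enumerate}
\item $Y$ and $Z$ have the same dimension and the same weight as $X$;
\item $Y$ and $Z$ are compactly homogeneous;
\item $Z$ is completely metrizable;
\item $X$ is closed in $Y$, and if $X$ is completely metrizable, then $X$ is
closed in $Z$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $Y$ be as in Section~\ref{sec:invariant}, and let $Z=Z_\Theta$, where
$\Theta$ is a saturated set containing the countably many gauges specified
below. Since $M$ has the same weight as $X$, Propositions~\ref{prop:Y}
and~\ref{prop:Z} give everything except for the inequality $\dim Z\le\dim X$ and
the second part of~(iv).

Suppose that $\dim X=n<\infty$, and write $X=X_0\cup\dots\cup X_n$ with
$\dim X_i\le0$. We include in $\Theta$ the gauges provided by
Lemma~\ref{lem:chain} for $X'=X_i$ and $\tau=1/m$, where $0\le i\le n$ and
$m\in\Nat$. Then each of the spaces
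\[
Z_i=\bigcap_{\theta\in\Theta}O(\theta,X_i)
\]
has partitions into open sets of arbitrarily small diameter, so $\dim Z_i\le0$.
If a point $z$ lies in none of the $Z_i$, choose $\theta_i\in\Theta$ with
$z\notin O(\theta_i,X_i)$. Then $z\notin O(\min_i\theta_i)$, and so $z\notin Z$.
Thus $Z=Z_0\cup\dots\cup Z_n$, and $\dim Z\le n$.

Suppose that $X$ is completely metrizable, and let $\overline X$ be its closure
in $M$. Then $\overline X\setminus X$ is a union of closed sets $F_m$,
$m\in\Nat$. We include in $\Theta$ the gauges
$\theta_m(x,j)=\min\{1/j,\,d(x,F_m)\}$. By Corollary~\ref{cor:away},
$O(\theta_m)$ is disjoint from $F_m$. Hence $Z\cap\overline X=X$.
\end{proof}

The answer to the question in~\cite{MS} follows by passing to a subspace.

\begin{cor}\label{cor:question}
Every infinite metric space admits a closed isometric embedding into an
ultrahomogeneous metric space of the same dimension, weight and cardinality.
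\end{cor}

\begin{proof}
Let $Y$ be as in the theorem, and put $Y_0=X$. Given $Y_k\subset Y$ with
$|Y_k|=|X|$, extend each isometry between finite subsets of $Y_k$ to an isometry
of $Y$. Let $G_k$ be the group generated by all extensions chosen so far, and
put $Y_{k+1}=G_kY_k$. Then $|Y_{k+1}|=|X|$. The union of the $Y_k$ is invariant
under all $G_k$, hence ultrahomogeneous, and it lies between $X$ and $Y$.
\end{proof}

\begin{rem}
A closed subspace of a completely metrizable space is completely metrizable, so
the hypothesis in Theorem~\ref{thm:main}~(iv) is necessary. Also, complete
metrizability cannot be added to Corollary~\ref{cor:question}, because a
countable, homogeneous, completely metrizable space is discrete.
\end{rem}

The following examples rule out three further improvements. First, the metric
of $Z$ cannot be required to be complete, even if that of $X$ is.

\begin{exmp}\label{ex:complete}
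Let $F_1,F_2,\dots$ list the non-empty finite metric spaces with rational
distances, and choose points $o_i\in F_i$. Let $X$ be the disjoint union of the
$F_i$, with $d(x,y)=d(x,o_i)+|i-j|+d(o_j,y)$ for $x\in F_i$, $y\in F_j$ and
$i\ne j$. This space is countable, discrete and complete. If $Z\supset X$ is
ultrahomogeneous, then $\mathbb Q^m$ with the maximum metric can be embedded
isometrically into $Z$, one point at a time. If $Z$ is also complete, then it
contains $\Reals^m$ for all $m$. Thus $\dim X=0$ and $\dim Z=\infty$.
\end{exmp}

Second, the continuous extension of the isometry group obtained
in~\cite{Uspenskij} is incompatible with the preservation of dimension.

\begin{exmp}\label{ex:continuous}
Let $X$ be the disjoint union of the unit circle $C\subset\mathbb C$ and a triod
of diameter at most $2$, with all distances between the two parts equal to $2$.
The circle group acts on $X$ isometrically, rotating $C$ and fixing the triod.
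Suppose that this action extends to a continuous isometric action on a space
$Z\supset X$ whose isometry group is transitive. We show that $\dim Z\ge2$,
although $\dim X=1$.

By transitivity, the point $1\in C$ is the centre of a triod in $Z$. Hence there
is a continuous map $\alpha\colon[0,1]\to B(1,1/2)$ with $\alpha(0)=1$ and
$\alpha(1)\notin C$. Define $F\colon[0,1]^2\to Z$ by
$F(t,s)=e^{i\pi t}\cdot\alpha(s)$. The sides $t=0$ and $t=1$ are mapped into the
disjoint balls $B(\pm1,1/2)$, and the sides $s=0$ and $s=1$ are mapped into
different orbits. If $\dim Z\le1$, then these two pairs of disjoint compact
images can be separated by two disjoint closed sets, by the theorem on
partitions~\cite{Engelking}. Their preimages would be disjoint closed sets
separating the two pairs of opposite sides of the square, which is impossible.
\end{exmp}

Third, compact subsets cannot be replaced by closed ones.

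\begin{exmp}\label{ex:closed}
Let $X=\Nat\cup\{y\}$, where $d(y,i)=1$ for even $i$, and all other non-zero
distances are $2$. The set $\Nat$ is closed in every extension $Z$ of $X$. If all
permutations of $\Nat$ extend to isometries of $Z$, then the images of $y$
include continuum many points at mutual distances at least $1$. So $Z$ is not
separable.
\end{exmp}

\section{Finite-Dimensional Urysohn Spaces}\label{sec:urysohn}

We now apply Theorem~\ref{thm:main} to a universal space. Fix an integer
$n\ge0$. A space is \emph{Polish} if it is separable and completely metrizable.
Results of the following type are due to Iliadis~\cite{IliadisBook,Iliadis}; we
include a proof of the version that we need.

\begin{lem}\label{lem:universal}
There is a Polish metric space $E$ with $\dim E\le n$ such that every separable
metric space $X$ with $\dim X\le n$ embeds isometrically into $E$. If $X$ is
Polish, then the embedding can be chosen to be closed.
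\end{lem}

\begin{proof}
Let $\mathcal B$ be a countable base of $\Ury$, and put
$I=\{0,\dots,n\}\times\Nat\times\Nat$. A subset $c$ of $I\times\mathcal B$
determines open sets
\[
V^c_{imk}=\bigcup\{B\in\mathcal B\mid(i,m,k,B)\in c\}.
\]
Let $C$ be the set of those $c$ for which, for all $i$ and $m$, the sets
$V^c_{imk}$, $k\in\Nat$, are pairwise disjoint and have diameter at most $1/m$. A
violation of this condition is witnessed by at most two elements of $c$, so $C$
is closed in the Cantor set $2^{I\times\mathcal B}$. Fix a compatible metric on
$C$. The sets $V_{imk}=\{(c,y)\mid y\in V^c_{imk}\}$ are open in $C\times\Ury$.
Put
\[
E_i=\bigcap_m\bigcup_kV_{imk},\qquad E=E_0\cup\dots\cup E_n.
\]
Then $E$ is a $G_\delta$-set in $C\times\Ury$, and each $V_{imk}\cap E_i$ is
clopen in $E_i$. Let $(c,y)\in V_{imk}$. For all $c'$ in a small clopen
neighbourhood of $c$ we have $y\in V^{c'}_{imk}$, and therefore $d(y,y')\le1/m$
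whenever $(c',y')\in V_{imk}$. Thus $E_i$ has a base of clopen sets. Being
separable, it has dimension at most $0$, and so $\dim E\le n$.

Given $X$, we may assume that $X\subset\Ury$ and $X=X_0\cup\dots\cup X_n$ with
$\dim X_i\le0$. For fixed $i$ and $m$, partition $X_i$ into relatively open,
possibly empty, sets $Q_k$, $k\in\Nat$, of diameter at most $1/(3m)$. The sets
\[
\bigcup_{x\in Q_k}B\bigl(x,\min\{1/(3m),\,d(x,X_i\setminus Q_k)/2\}\bigr)
\]
are open in $\Ury$, pairwise disjoint, and of diameter at most $1/m$. If $X$ is
Polish, write $X=\bigcap_mG_m$ with $G_m$ open in $\Ury$, and intersect these
sets with $G_m$. The resulting sets are the $V^c_{imk}$ for some $c\in C$. Then
$\{c\}\times X\subset E$. In the Polish case, $\{c\}\times X$ is the whole fibre
of $E$ over $c$, and hence closed.
\end{proof}

\begin{thm}\label{thm:urysohn}
There is an $n$-dimensional dense $G_\delta$-set $\Ury_n\subset\Ury$ with the
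following properties.
\begin{enumerate}
\item $\Ury_n$ is compactly homogeneous.
\item Every separable metric space of dimension at most $n$ embeds isometrically
into $\Ury_n$, and every such Polish space embeds as a closed subset.
\item If $L$ is a separable metric space with $\dim L\le n$ and $K\subset L$ is
compact, then every isometric embedding $K\to\Ury_n$ extends to an isometric
embedding $L\to\Ury_n$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\Ury_n$ be the space $Z$ obtained by applying Theorem~\ref{thm:main} to
$E$. It is Polish, satisfies (i) and (ii), and has dimension exactly $n$ because
it contains $[0,1]^n$. For (iii), embed $L$ by (ii) and correct the embedding on
$K$ by (i). In particular, (iii) holds for all finite $L$. It is classical that
the completion of a separable metric space with this property is isometric to
$\Ury$~\cite{Urysohn,Katetov}. Finally, a completely metrizable subspace of
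$\Ury$ is a $G_\delta$-set.
\end{proof}

Recall that the \emph{N\"obeling space} $\nu^n$ consists of the points of
$\Reals^{2n+1}$ with at most $n$ rational coordinates. A space has the
\emph{discrete $n$-cells property} if, for each open cover $\mathcal V$ and each
sequence of continuous maps $f_i$ from $[0,1]^n$ into the space, there are
continuous maps $g_i$, $\mathcal V$-close to $f_i$, whose images form a discrete
family. We use the characterization theorem of Ageev, Levin and
Nag\'orko~\cite{Ageev,Levin,Nagorko} in the following form
(see~\cite{CZ,HP} for this formulation): \emph{an $n$-dimensional Polish space
which is $k$-connected and locally $k$-connected for all $k<n$, and which has
the discrete $n$-cells property, is homeomorphic to $\nu^n$.} The proof below
adapts Uspenskij's argument for $\Ury$~\cite{UspenskijHilbert}, taking care
that all auxiliary spaces have dimension at most $n$.

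\begin{thm}\label{thm:nobeling}
The space $\Ury_n$ is homeomorphic to $\nu^n$.
\end{thm}

\begin{proof}
Let $0\le k<n$, and let $f$ be a non-constant continuous map from the unit
sphere of $\Reals^{k+1}$ to $\Ury_n$. Denote its image by $K$, put
$\Delta=\diam K$, and fix $z_0\in K$. Embed $K$ isometrically into a Banach space
$N$, and give $N\times\Reals^{k+1}\times\Reals$ the maximum of the three norms.
For unit vectors $u$ and $t\in[0,1]$, put
\[
F(tu)=\bigl((1-t)z_0+tf(u),\ \Delta t(1-t)u,\ \Delta(1-t)\bigr).
\]
This is a continuous extension of $f$ to the closed unit ball, and it is
injective on the open ball. Its image $L$ is compact and has diameter $\Delta$,
and $\dim L\le n$ by the countable sum theorem. By
Theorem~\ref{thm:urysohn}~(iii), the inclusion $K\to\Ury_n$ extends
isometrically to $L$. So $f$ extends to a map of the ball into $\Ury_n$ whose
image has diameter $\Delta$. This proves both connectivity conditions.

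Now let $\mathcal V$ and $(f_i)$ be given. The function
\[
\varepsilon(z)=\tfrac12\sup_{V\in\mathcal V}\min\{1,\,d(z,\Ury_n\setminus V)\}
\]
is positive and continuous, and the closed $\varepsilon(z)$-ball about $z$ lies
in a member of $\mathcal V$. Suppose that $g_j$ has been defined for $j<i$. Let
$K$ be the union of the images of $f_i$ and of these $g_j$, and put
\[
L=(K\times\{0\})\cup\{(f_i(t),\varepsilon(f_i(t)))\mid t\in[0,1]^n\}
\subset\Ury_n\times\Reals.
\]
This is a union of two compact sets of dimension at most $n$. Extend the map
$(y,0)\mapsto y$ to an isometric embedding $\varphi\colon L\to\Ury_n$, and put
$g_i(t)=\varphi(f_i(t),\varepsilon(f_i(t)))$. Then
\[
d(g_i(t),f_i(t))=\varepsilon(f_i(t))\le d(g_i(t),g_j(t'))
\qquad\text{for all }j<i\text{ and all }t,t'.
\]
Thus $g_i$ is $\mathcal V$-close to $f_i$, and the images of the $g_i$ are
pairwise disjoint compact sets. If they do not form a discrete family, then some
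sequence $g_{i_m}(t_m)$ with $i_1<i_2<\cdots$ converges to a point $z\in\Ury_n$.
The displayed formula gives $\varepsilon(f_{i_m}(t_m))\to0$ and
$f_{i_m}(t_m)\to z$. This contradicts $\varepsilon(z)>0$.
\end{proof}

In particular, the space $\nu^0$ of irrationals carries a compatible, compactly
homogeneous metric whose completion is $\Ury$. By Example~\ref{ex:complete}, no
finite-dimensional complete metric space has properties (i) and (ii) of
Theorem~\ref{thm:urysohn}.

\section{Conclusion and Outlook}

Neither dimension nor weight has to be increased in order to make a metric
space ultrahomogeneous. This remains true if one asks for homogeneity with
respect to compact sets and for complete metrizability. In the separable case,
one N\"obeling space with a suitable metric serves all spaces of a given finite
dimension. Two features of the construction are responsible for this: the
ultrametric on the set of generators, and the separation of words with
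positive gap.

Several questions are left open. Our arguments are metric, and they do not
decide whether the weight can be preserved in the topological version of the
theorem of Megrelishvili and Schr\"oder, which concerns normal spaces. We do not
know whether Theorem~\ref{thm:urysohn} determines $\Ury_n$ up to isometry.
Finally, Example~\ref{ex:continuous} excludes only continuous extensions of the
isometry group. For a non-compact space $X$, one may still ask for an extension
as in Theorem~\ref{thm:main} to which each individual isometry of $X$ extends.

\end{document}
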